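\documentclass[11pt,oneside]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{prob}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\bw{\mathbf{w}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Instability of fast solitary waves\\ in one dimensional peridynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
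\maketitle

\begin{abstract}
We prove that the variational solitary waves of a peridynamic bar with steeply hardening bonds, such as Toda or Lennard-Jones bonds, are spectrally and nonlinearly unstable at all sufficiently high energies. In the Fermi-Pasta-Ulam-Tsingou chain the same potentials give stable waves. The unstable eigenvalues that we find are not real, their number tends to infinity, and they occur although the energy increases with the speed. The instability also affects lattices with many interacting neighbors and, for high-degree power laws, the waves constructed by Pego and Van.
\end{abstract}

\section{Introduction}
\subsection{Overview}
Peridynamics, proposed by Silling \cite{S00}, describes a solid through forces that act between material points at a finite distance. For an elastic bar the equation of motion is
\begin{equation}\label{motion}
u_{tt}=\int_I\Big(W'\big(u(x+\xi,t)-u(x,t),\xi\big)-W'\big(u(x,t)-u(x-\xi,t),\xi\big)\Big)\,d\xi .
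\end{equation}
Here $u$ is the displacement, and $I=(\ell,\delta)$, with $0\le\ell<\delta<\infty$, is the range of bond lengths. The micropotential $W(\eta,\xi)$ is the energy of a bond of length $\xi$ and elongation $\eta$. Primes on $W$ denote derivatives in $\eta$.

In simulations of a hardening bar, Silling \cite{S16} saw large pulses travel over long distances as solitary waves $u=q(x-ct)$. Pego and Van \cite{PV} proved that such waves exist. They adapted the method of Friesecke and Wattis \cite{FW} for the Fermi-Pasta-Ulam-Tsingou (FPUT) chain, which is \eqref{motion} with a single bond length. Other constructions followed in \cite{HM1,HK}.

The stability of these waves has remained open. Herrmann and Matthies \cite{HM1} single out this problem and suggest the near-sonic and high-speed limits as places to begin. For the FPUT chain, the known results in both limits are positive. Near-sonic waves are stable \cite{FP}, and so are fast waves for potentials of Lennard-Jones type \cite{HM2} and Toda solitons of every speed \cite{MP}.

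We show that for these same potentials, fast waves in peridynamics are unstable. We study the \emph{ground states}, by which we mean the solutions of the following problem. Compression waves are included through the change $u\mapsto-u$.

\begin{prob}\label{prob}
Given $R>0$, maximize the potential energy
\[
\cE(q):=\int_\R\int_I W\big(q(z+\xi)-q(z),\xi\big)\,d\xi\,dz
\]
among nondecreasing functions $q$ with $\|q'\|_{L^2}\le R$.
\end{prob}

We call $\lambda$ an \emph{eigenvalue} of a wave if the linearization of \eqref{motion} has a solution $e^{\lambda t}v(x-ct)$ with $0\ne v\in H^2(\R)$. This means that $(\lambda-c\partial_z)^2v+\cL v=0$, where $\cL$ is the self-adjoint operator with
\[
\langle\cL v,v\rangle=\int_\R\int_I W''\big(q(z+\xi)-q(z),\xi\big)\,|v(z+\xi)-v(z)|^2\,d\xi\,dz .
\]
We call the wave \emph{nonlinearly unstable} if \eqref{motion} has a solution $u$ for $t\le0$ with two properties. First, $(u,u_t)-(q,-cq')(\cdot-ct)$ tends to zero exponentially in $H^1\times H^1$ as $t\to-\infty$. Second, at $t=0$ the pair $(u,u_t)$ has positive distance from the set of translates of $(q,-cq')$ in the energy norm
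\[
\|(v,\dot v)\|^2=\int_\R\dot v^2\,dx+\int_\R\int_I|v(x+\xi)-v(x)|^2\,d\xi\,dx .
\]
In particular, such a wave is not orbitally stable.

\medskip
{\bf Assumptions on the micropotential.} As in \cite{PV}, we take
$W(\eta,\xi)=V(\eta/m(\xi))\,k(\xi)$. We assume the following.
\begin{enumerate}[(H1)]
\item $V\in C^4(-s_\infty,s_\infty)$ with $0<s_\infty\le\infty$, $V(0)=V'(0)=0$, and $V''>0$ on $(0,s_\infty)$. For some $\gamma\ge0$,
\[
V'(s)\to\infty\quad\text{and}\quad (V'/V'')'(s)\to-\gamma\qquad\text{as }s\uparrow s_\infty .
\]
\item $m\in C(\bar I)$ is positive on $\bar I\setminus\{0\}$, $k\in C(I)$ is nonnegative, and $k/m^2$ is bounded. The function $h(\xi)=\sqrt\xi/m(\xi)$ extends continuously to $\bar I$, attains its maximum at a single point $\xi_*>0$, and is $C^1$ near $\xi_*$.
\item $k(\xi)/|\xi-\xi_*|^\nu$ has a finite positive limit as $\xi\to\xi_*$, for some $\nu\ge0$ with $(3+\nu)\gamma<1$. If $\nu>0$, then $h'(\xi_*)\ne0$.
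\end{enumerate}
The Toda potential $e^s-1-s$ has $\gamma=0$, and the Lennard-Jones potential $((1-s)^{-6}-1)^2$ has $\gamma=1/13$. With either one we may take any $k$ that is positive and continuous on $\bar I$, together with $m=1$ (then $\xi_*=\delta$) or with $m=\xi$ and $\ell>0$ (then $\xi_*=\ell$).

By the Cauchy-Schwarz inequality, the largest strain $\eta/m(\xi)$ available in Problem~\ref{prob} is $S:=R\,h(\xi_*)$. Our large parameter is the steepness
\[
N:=S\,V''(S)/V'(S).
\]

\begin{theorem}\label{thm:main}
Assume (H1)--(H3) and let $0<\theta<1$. There are $S_0<s_\infty$ and $C>0$ such that ground states exist for all $S\in(S_0,s_\infty)$, and each of them is a solitary wave with a speed $c>0$ and the following properties.
\begin{enumerate}[(i)]
\item It has at least $N/C$ eigenvalues $\lambda$ that satisfy
\[
(1-\theta)\log N\le\frac{\xi_*}{c}\re\lambda\le(1+\theta)\log N,\qquad
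\frac NC\le\frac{\xi_*}{c}\im\lambda\le CN .
\]
\item It is nonlinearly unstable.
\end{enumerate}
Moreover, $N\to\infty$ and $c\to\infty$ as $S\uparrow s_\infty$.
\end{theorem}

Thus some perturbations are amplified by a factor $N^{1+o(1)}$ each time the wave advances by $\xi_*$, which turns out to be its width.

Hypothesis (H2) excludes the choice $m=\xi$ with $\ell=0$. Our second result treats a family of materials of that kind. For $I=(0,\delta)$ and $\kappa\in\{0,1\}$, let
\begin{equation}\label{Wp}
W(\eta,\xi)=V_p(\eta/\xi)\,\xi^{p-1},\qquad V_p(s)=\frac\kappa2s^2+\frac{s_+^{p+1}}{p(p+1)} .
\end{equation}
When $\kappa=1$ these materials satisfy the hypotheses of \cite{PV} for all $p\ge2$, and $p=2$ is Silling's model.

\begin{theorem}\label{thm:power}
Let $0<\theta<1$. There are $p_0$ and $C$ such that for $p\ge p_0$ and every $R>2\kappa\sqrt\delta$, the material \eqref{Wp} has ground states, and each of them is a solitary wave satisfying (i) and (ii) with $N=p$ and $\xi_*=\delta$.
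\end{theorem}

Now replace $\int_I\cdots d\xi$ everywhere by $\Delta\sum_{\xi\in I\cap\Delta\Z}$. For $x\in\Delta\Z$, equation \eqref{motion} then describes a chain of equal particles, each interacting with finitely many neighbors. In the definition of nonlinear instability, the norms in $x$ become $\ell^2$ norms.

\begin{theorem}\label{thm:lattice}
For suitable $S_0$, $p_0$ and $C$, the statements on existence and instability in Theorems~\ref{thm:main} and \ref{thm:power} hold for this lattice whenever $N\Delta\le1/C$.
\end{theorem}

\begin{remark}
The waves of \cite{PV} are monotone and minimize $\|q'\|_{L^2}$ at fixed potential energy. They solve Problem~\ref{prob} with $R=\|q'\|_{L^2}$, because a competitor with more energy could be scaled down. So Theorem~\ref{thm:power} applies to them at all large energies.
\end{remark}

\begin{remark}\label{rem:energy}
The stability of a lattice wave is often judged by the sign of $dH/dc$, where $H=\frac12c^2R^2+\cE$ is its energy, since real eigenvalues emerge when this sign changes \cite{XCKV}. Our waves are unstable although the sign is the favorable one.

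Indeed, suppose that $V'(s)/s$ is strictly increasing, as in all the examples above. Let $q_1,q_2$ be ground states with $R_1<R_2$. The function $\rho\mapsto\cE(\sqrt\rho\,q_i/R_i)$ is strictly convex, and by the Euler-Lagrange equation \eqref{EL} below its derivative at $R_i^2$ is $c_i^2/2$. Maximality therefore gives
\[
c_1^2<2\,\frac{\cE(q_2)-\cE(q_1)}{R_2^2-R_1^2}<c_2^2,
\qquad\text{and so}\qquad\frac{H_2-H_1}{c_2-c_1}>c_1R_1^2>0 .
\]
We know of no earlier proof of an instability of this kind for solitary waves in a convex bar or monatomic chain.
\end{remark}

\subsection{Rescaling}
All three theorems will be reduced to one statement. By a choice of units we arrange that $\xi_*=m(\xi_*)=R=1$. Then $h\le1$, and every elongation satisfies $0\le\eta\le\sqrt\xi$. We may also multiply $W$ by a constant, which rescales time and leaves $\lambda/c$ unchanged.

Fix $I$, $m$, $\gamma$ and $\nu$ as in (H2) and (H3), with this normalization. For $\eps>0$ put
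\[
\sigma=\frac1\eps\Big(\frac{\eta}{m(\xi)}-1\Big),\qquad
\Phi(\sigma)=\begin{cases}e^\sigma,&\gamma=0,\\ (1-\gamma)^{-1}(1-\gamma\sigma)^{1-1/\gamma},&\gamma>0.\end{cases}
\]
Note that $\Phi'/\Phi''=1-\gamma\sigma$. Consider a sequence of micropotentials $W=W_\eps$, where $\eps\to0$, with $W''$ continuous and $W(0,\xi)=W'(0,\xi)=0$. We call it \emph{steep} if there are $M>4$ and $C$ such that, for $\xi\in I$ and $0\le\eta\le\sqrt\xi$,
\begin{enumerate}[(S1)]
\item $0\le\eps^3W''\le C(1+|\sigma|)^{-M}$;
\item $\eps^3W''-|(\xi-1)/\eps|^\nu\,\Phi''(\sigma)\to0$, uniformly where $\sigma$ is bounded.
\end{enumerate}

\begin{theorem}\label{thm:steep}
Let $W_\eps$ be steep and $R=1$. For small $\eps$, ground states exist and are solitary waves with $C^{-1}\le c\le C$. Every sequence of ground states has a subsequence along which, for some $C$, there are at least $1/(C\eps)$ eigenvalues with
\[
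\re\lambda/c=(1+o(1))\log(1/\eps),\qquad C^{-1}\le\eps\im\lambda/c\le C .
\]
\end{theorem}

\subsection{Strategy and plan of the paper}
The following picture guides the proof. The velocity profile of a fast wave is nearly rectangular. Points at its back edge pass their momentum to points at its front edge in a collision of duration $\eps$, and the latter then fly freely for a time of order one. In the FPUT chain each striker has one target, so displacing the striker only changes the moment of the collision. In peridynamics neighboring strikers share their targets, so a short ripple in their displacements changes the targets' velocities. Free flight turns this into a new ripple, larger by a factor of order $1/\eps$. Accordingly, we proceed as follows.
\begin{enumerate}
\item Resolve the two edges of the wave on the scale $\eps$ (Section~\ref{sec:shape}).
\item Show that the limiting collision converts displacement into velocity with a nonzero coefficient (Section~\ref{sec:limit}).
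\item Use this coefficient to locate eigenvalues (Section~\ref{sec:pass}).
\item Deduce nonlinear instability and verify steepness (Section~\ref{sec:proofs}).
\end{enumerate}
The second step is the main one. We have no formula for the limiting profile, but it is concave, and this lets us use an inequality of Brascamp-Lieb type.

Problem~\ref{prob}, and the convexity argument for its Euler-Lagrange equation, come from \cite{FV,H,HM1}. The rectangular limit and the use of a rescaled shape problem are known from the FPUT chain \cite{FM,HM2}, where the shape problem is an ordinary differential equation.

\section{Existence and shape of the maximizers}\label{sec:shape}
\subsection{Notations}
In Sections~\ref{sec:shape}--\ref{sec:pass}, $W$ is steep, $\eps$ is small, and constants $C$ do not depend on $\eps$. Since $1+\eps\sigma\le h(\xi)$, we have $\sigma\le0$, and a bound on $\sigma$ forces $\xi\to1$. Moreover,
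\begin{equation}\label{xi}
|\xi-1|\le C\eps|\sigma|\qquad\text{if }h'(1)\ne0 .
\end{equation}
Integrating (S1) and (S2) in $\eta$, we obtain for $j=0,1,2$
\begin{equation}\label{S}
0\le\eps^{1+j}\partial_\eta^jW\le C(1+|\sigma|)^{2-j-M},\qquad
\eps^{1+j}\partial_\eta^jW-\Big|\frac{\xi-1}\eps\Big|^\nu\Phi^{(j)}(\sigma)\to0,
\end{equation}
again uniformly where $\sigma$ is bounded.

We call $w=q'$ \emph{admissible} if $w\ge0$ and $\|w\|_2\le1$, and we write $\cE(w)$ for $\cE(q)$. A \emph{bond} is an interval $b=(x,y)$ with $\xi=y-x\in I$. We set $db=dx\,dy$, $|b-b'|=|x-x'|+|y-y'|$ and $\eta(b)=\int_bw$, and we let $\sigma(b)$ be the corresponding value of $\sigma$.

\subsection{Analysis}
\begin{lemma}[localization]\label{lem:loc}
Let $w$ be admissible, and let $b_0$ be a bond with $|\sigma(b_0)|\le\inf|\sigma|+1$. Then every bond satisfies
\[
1+|\sigma(b)|\ge(C\eps)^{-1}\min(|b-b_0|,1).
\]
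\end{lemma}
\begin{proof}
Let $\chi_b$ be $\xi^{-1/2}$ times the indicator of $b$. Then $1+\eps\sigma(b)=h(\xi)\langle w,\chi_b\rangle\le\langle w,\chi_b\rangle$, so $\|w-\chi_b\|_2^2\le2\eps|\sigma(b)|$. Hence
\[
\|\chi_b-\chi_{b_0}\|_2^2\le4\eps(2|\sigma(b)|+1).
\]
The left side equals $2$ if the bonds are disjoint, and is at least $|b-b_0|/\delta$ otherwise.
\end{proof}

We translate $w$ so that $b_0=(0,\xi_0)$. A bond is \emph{near} if $|b-b_0|<1/4$, and \emph{far} otherwise. By Lemma~\ref{lem:loc} and (S1),
\begin{equation}\label{far}
\partial_\eta^jW\le C\eps^{M-3}\eta^{2-j}\quad\text{on far bonds},\qquad j=0,1,2 .
\end{equation}
The Cauchy-Schwarz inequality also gives $\int\eta^2db\le C$ and $\int_{|x|>r+\delta}\eta^2db\le C\int_{|z|>r}w^2$.

\begin{lemma}\label{lem:exist}
Ground states exist. Each has $\|w\|_2=1$ and satisfies
\begin{equation}\label{EL}
c^2w(z)=\int_{b\ni z}W'(\eta(b),\xi)\,db,\qquad c^2=\int W'\eta\,db ,
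\end{equation}
so that $q(x-ct)$ solves \eqref{motion}. Furthermore $C^{-1}\le c\le C$, $w\le C$, and $|\sigma(b_0)|\le C$.
\end{lemma}
\begin{proof}
{\bf Step 1.} Let $E=\sup\cE$, which is finite by (S1). If $w$ is the indicator of $(0,1)$, then $|\sigma|\le C$ on bonds with $|x|,|y-1|\le\eps$. So \eqref{S} gives $E\ge\eps/C$. For any admissible $w$ and $\Lambda\ge1$, Lemma~\ref{lem:loc}, \eqref{S} and \eqref{far} give
\begin{equation}\label{tail}
\int_{|\sigma|>\Lambda}W\,db\le C\eps\Lambda^{4-M}+C\eps^{M-3}.
\end{equation}

{\bf Step 2.} Take a maximizing sequence, translated as above, with weak limit $w$. Elongations converge pointwise, so the energy of the bonds with $|x|\le r+\delta$ converges. We estimate the other bonds by \eqref{far} and let $r\to\infty$. This gives
\[
E\le\cE(w)+C\eps^{M-3}(1-\|w\|_2^2).
\]
By convexity, $\cE(w)\le\|w\|_2E$. Since $\eps^{M-3}=o(E)$, it follows that $\|w\|_2=1$ and $\cE(w)=E$.

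{\bf Step 3.} Let $w$ be any maximizer, and let $F(z)$ be the first integral in \eqref{EL}. Then $0\le F\in L^2$ and $\langle F,w\rangle=\int W'\eta\,db\ge E>0$. The function $\hat w=F/\|F\|_2$ is admissible, so convexity gives
\[
0\ge\cE(\hat w)-\cE(w)\ge\langle F,\hat w-w\rangle=\|F\|_2(1-\langle\hat w,w\rangle).
\]
Thus $w=\hat w$, which is \eqref{EL} with $c^2=\|F\|_2$. Differentiation in $z$ gives the travelling wave equation.

{\bf Step 4.} The integral of $W'$ over near bonds is bounded, by Lemma~\ref{lem:loc} and \eqref{S}. With \eqref{far}, this shows that $c^2\le C$ and $c^2w\le C$. By \eqref{tail} we can fix $\Lambda$ so that the set $\{|\sigma|\le\Lambda\}$ carries half of the energy. In particular $|\sigma(b_0)|\le\Lambda+1$. This set has area $O(\eps^2)$, and on it $\eta\to1$ and $\eps W\le C\eps^2W'+o(1)$. Hence $E\le C\eps c^2+o(\eps)$, and so $c\ge1/C$.
\end{proof}

Now take any sequence of ground states. Since $\sigma(b_0)$ is bounded, $\xi_0\to1$. Along a subsequence, $c\to c_\infty>0$ and one of two cases occurs.
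\begin{itemize}
\item {\bf Endpoint case:} ${\rm dist}(\xi_0,\partial I)=O(\eps)$. We put $L=1$. We let $D$ be the half-plane $\{Y<X\}$ if $\delta=1$, and $\{Y>X\}$ if $\ell=1$.
\item {\bf Interior case:} ${\rm dist}(\xi_0,\partial I)/\eps\to\infty$. We put $L=\xi_0$ and $D=\R^2$. By \eqref{xi}, this case requires $h'(1)=0$, so that $\nu=0$ and $m'(1)=1/2$.
\end{itemize}
We describe near bonds by the coordinates $x=\eps X$, $y=L+\eps Y$. Within any bounded part of the $(X,Y)$ plane, the set of near bonds eventually coincides with $D$. Lemma~\ref{lem:loc} and \eqref{S} give
\begin{equation}\label{dom}
\eps^{1+j}\partial_\eta^jW\le C(1+|X|+|Y|)^{2-j-M}\quad\text{on near bonds}.
\end{equation}

\begin{lemma}[limiting shape]\label{lem:shape}
Along a further subsequence, $\sigma(b)$ converges uniformly on bounded subsets of $D$ to a function $\sigma=\sigma_-(X)+\sigma_+(Y)\le0$. Define
\[
P=c_\infty^{-2}|Y-X|^\nu\Phi'(\sigma),\qquad J=c_\infty^{-2}|Y-X|^\nu\Phi''(\sigma)\qquad\text{on }D,
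\]
and $P=J=0$ elsewhere. Then $P$ is a probability density, with positive marginals $a_-(X)$ and $a_+(Y)$. With $w_-(X)=\int_{-\infty}^Xa_-$, $w_+(Y)=\int_Y^\infty a_+$ and $\mu=m'(1)$, we have
\begin{equation}\label{shape}
\sigma_-'=\mu-w_-,\qquad\sigma_+'=w_+-\mu,\qquad\sigma_\pm''=-a_\pm .
\end{equation}
The functions $w_\pm$ are smooth, with bounded derivatives of all orders.
\end{lemma}
\begin{proof}
Before the limit,
\[
\partial_X\sigma=-\frac{w(x)}m+\frac{\eta m'}{m^2},\qquad
\partial_Y\sigma=\frac{w(y)}m-\frac{\eta m'}{m^2}.
\]
So Lemma~\ref{lem:exist} and the Arzel\`a-Ascoli theorem give a limit $\sigma$. We pass to the limit in \eqref{EL} using \eqref{S}, \eqref{far} and \eqref{dom}. The second identity gives $\iint P=1$. The first gives $w(\eps X)\to w_-(X)$ and $w(L+\eps Y)\to w_+(Y)$. Hence $\nabla\sigma=(\mu-w_-,w_+-\mu)$ in the limit.

Finally, $a_-(X)=\int P(X,X+\Xi)\,d\Xi$, and similarly for $a_+$. Since $|\Phi^{(j)}|\le C_j\Phi'$ on $(-\infty,0]$ for $j\ge1$, smoothness follows by induction and differentiation under the integral.
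\end{proof}

\section{Properties of the limit problem}\label{sec:limit}
In this section $\sigma$ denotes the limit in Lemma~\ref{lem:shape}, and $\Xi=Y-X$. By \eqref{dom} and $M>4$, the function $J$ has finite second moments, and $|\Xi|^\nu\Phi(\sigma)$ is integrable on $D$.

\subsection{The linearized collision}
We work with pairs $v=(v_-,v_+)$ of functions on $\R$, one for each edge of the wave. Let $\cX$ be the space of continuous pairs with $\sup|v(X)|/(1+|X|)<\infty$, and let $\cY$ be the space of pairs with $\int(1+|X|)|g|\,dX<\infty$. They are paired by $\langle g,v\rangle=\int(g_-\bar v_-+g_+\bar v_+)$. Define $G:\cY\to\cX$ by
\[
Gg(X)=\int_X^\infty(X'-X)\,g(X')\,dX' .
\]
Then $(Gg)''=g$, both $Gg$ and $(Gg)'$ vanish at $+\infty$, and $(Gg)'(-\infty)=-\int g$. If this last value is zero, then $Gg$ is bounded.

For $\Omega\in\R$ define
\[
B_\Omega v=\sqrt J\,\big(e^{i\Omega Y}v_+(Y)-e^{i\Omega X}v_-(X)\big),\qquad
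\cJ_\Omega=B_\Omega^*B_\Omega,\qquad K_\Omega=B_\Omega GB_\Omega^* .
\]
The operators $B_\Omega:\cX\to L^2(\R^2)$ and $B_\Omega^*:L^2(\R^2)\to\cY$ are bounded and norm-continuous in $\Omega$, and $K_\Omega$ is Hilbert-Schmidt. With $e_-=(1,0)$ and $e_+=(0,1)$, the linearized collision is described by
\begin{equation}\label{coll}
v+G\cJ_\Omega v=\alpha e_-,\qquad v\in\cX,\quad\alpha\in\mathbb C .
\end{equation}
The relations $\varphi=B_\Omega v$ and $v=\alpha e_--GB_\Omega^*\varphi$ make this equivalent to $\varphi+K_\Omega\varphi=\alpha B_\Omega e_-$. If $1+K_\Omega$ is invertible, then so is $1+G\cJ_\Omega$, and we define the \emph{transfer coefficient}
\begin{equation}\label{beta}
\beta(\Omega)=\big\langle(1+K_\Omega)^{-1}B_\Omega e_-,B_\Omega e_+\big\rangle=v_+'(-\infty),
\end{equation}
where $v$ solves \eqref{coll} with $\alpha=1$. Our goal is the following.

\begin{proposition}\label{prop:beta}
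For all small $\Omega>0$, the operator $1+K_\Omega$ is invertible and $\beta(\Omega)\ne0$.
\end{proposition}

We first record some bounded solutions of $\phi''+\cJ_0\phi=0$. One is $\one=(1,1)$. By \eqref{shape},
\begin{equation}\label{diag}
(\partial_X+\partial_Y)P=J\,(w_+-w_-),
\end{equation}
and taking marginals shows that $\bw=(w_-,w_+)$ is another. In the interior case $\psi=(2w_--1,0)$ is a third, because $J\psi_-=-2\partial_XP$.

For each of these solutions $\phi''\in\cY$, so $X\phi'(X)\to0$ at $\pm\infty$. Integration by parts then gives, for $v\in\mathbb Ce_-+G\cY$,
\begin{equation}\label{green}
-\langle v''+\cJ_0v,\phi\rangle=v_-'(-\infty)\,\phi_-(-\infty)+v_+'(-\infty)\,\phi_+(-\infty).
\end{equation}
Here $\bw(-\infty)=(0,1)$ and $\psi(-\infty)=(-1,0)$. If $v$ solves \eqref{coll}, the left side of \eqref{green} equals
\begin{equation}\label{diff}
\langle(\cJ_\Omega-\cJ_0)v,\phi\rangle=\iint J\Big[(1-e^{i\Omega\Xi})\,v_+\phi_-+(1-e^{-i\Omega\Xi})\,v_-\phi_+\Big].
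\end{equation}
Suppose that $\Omega\to0$ and $v\to v^0$ in $\cX$. By dominated convergence, the expression \eqref{diff} divided by $i\Omega$ tends to $\cA(v^0,\phi)$, where $\cA$ is the antisymmetric form
\[
\cA(v,\phi)=\iint J\,\Xi\,(v_-\phi_+-v_+\phi_-).
\]
Integrating \eqref{diag} along the lines $\Xi={\rm const}$ gives $\cA(\bw,\one)=0$.

\subsection{A variance inequality and nondegeneracy}
For $\gamma=\nu=0$ the next lemma is the inequality of Brascamp and Lieb \cite{BL}. Versions for power weights, and their derivation from inequalities of Pr\'ekopa type, are due to Bobkov and Ledoux \cite{BoL} and Nguyen \cite{N}. We derive the form we need from the following theorem of Pr\'ekopa, Borell, and Brascamp and Lieb \cite{B,BL}.

\emph{Let $F>0$ be defined on $D\times(-s_0,s_0)$, with $D\subset\R^2$ convex, and suppose that $\bar F(s)=\iint_DF$ is finite. If $\log F$ is concave, so is $\log\bar F$. If $F^{-1/n}$ is convex for some $n>2$, so is $\bar F^{-1/(n-2)}$.}

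\begin{lemma}\label{lem:BL}
Every bounded real $f\in C^1(\R^2)$ satisfies
\[
\min_{t\in\R}\iint J\,(f-t)^2\le\cD(f):=\iint P\Big(\frac{f_X^2}{a_-}+\frac{f_Y^2}{a_+}\Big).
\]
\end{lemma}
\begin{proof}
Since $a_\pm$ are the marginals of $P$, a cutoff function $\chi(X/r)\chi(Y/r)$ has $\cD=O(1/r)$. So we may assume that $f\in C_c^\infty(\R^2)$. Put $t=\iint Pf$ and $g=f_X^2/a_-+f_Y^2/a_+$. For $\theta>0$ let
\[
\sigma_s=\sigma+s(f-t)-\tfrac12s^2(g+\theta).
\]
By \eqref{shape}, the Hessian of $\sigma_s$ in $(X,Y,s)$ is negative definite at $s=0$. Outside the support of $f$ this holds for every $s$. Hence $\sigma_s$ is jointly concave for small $|s|$.

Let $F=|\Xi|^\nu\Phi(\sigma_s)$ on $D$. If $\gamma=0$, then $\log F$ is concave. If $\gamma>0$, put $n=1/\gamma-1-\nu$, which exceeds $2$ by (H3). Then $F^{-1/n}$ is a positive multiple of the convex function $|\Xi|\,\big((1-\gamma\sigma_s)/|\Xi|\big)^{1+\nu/n}$. Our choice of $t$ makes $\bar F'(0)=0$, so in both cases $\bar F''(0)\le0$. This says that $\iint J(f-t)^2\le\iint P(g+\theta)$. Let $\theta\to0$.
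\end{proof}

If $f=v_+(Y)-v_-(X)$, then $\cD(f)=\int|v'|^2$. Thus, for bounded real $v\in C^1$,
\begin{equation}\label{pos}
\iint Jf=0\quad\Longrightarrow\quad\iint Jf^2\le\int|v'|^2 .
\end{equation}

\begin{lemma}\label{lem:nondeg}
Let $v$ solve \eqref{coll} with $\Omega=0$. In the endpoint case $v$ is a multiple of $\bw$. In the interior case $v$ is a linear combination of $\bw$ and $\psi$.
\end{lemma}
\begin{proof}
{\bf Step 1.} We may take $v$ real. By \eqref{green} with $\phi=\bw$ and $\phi=\one$, we have $v'(-\infty)=0$, so $v$ is bounded. It is smooth, by the argument in Lemma~\ref{lem:shape}. Put $f=v_+(Y)-v_-(X)$. Testing $v''+\cJ_0v=0$ with $e_+$ and with $v$ gives $\iint Jf=0$ and $\iint Jf^2=\cD(f)$.

So $f$ gives equality in Lemma~\ref{lem:BL}, and the first variation vanishes:
\begin{equation}\label{weak}
\iint P\,(U_-\varphi_X+U_+\varphi_Y)=\iint Jf\varphi\qquad\text{for all }\varphi\in C_c^\infty(\R^2),
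\end{equation}
where $U_-(X)=-v_-'/a_-$ and $U_+(Y)=v_+'/a_+$. After division by $J$, this gives in $D$
\begin{equation}\label{strong}
(1-\gamma\sigma)\Theta+\sigma_-'U_-+\sigma_+'U_++f=0,\qquad
\Theta:=U_-'+U_+'+\nu\,\frac{U_+(Y)-U_-(X)}{Y-X}.
\end{equation}
We differentiate and use $\sigma_\pm''=-a_\pm$. The derivatives of $f$ cancel, leaving
\begin{equation}\label{two}
(1-\gamma\sigma)\Theta_X+\sigma_-'(U_-'-\gamma\Theta)=0,\qquad
(1-\gamma\sigma)\Theta_Y+\sigma_+'(U_+'-\gamma\Theta)=0 .
\end{equation}

{\bf Step 2.} Consider the endpoint case. Then $U_-$ and $U_+$ are the same function $U$. For $\nu=0$ this is the boundary condition contained in \eqref{weak}. For $\nu>0$ it holds because \eqref{strong} bounds $\Theta$ locally up to the diagonal.

Hence $\Theta$ extends to a smooth symmetric function on $\R^2$. On the diagonal, $\Theta=(2+\nu)U'$ and $\Theta_X=\Theta_Y=\frac12(2+\nu)U''$. There \eqref{two} becomes
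\[
\tfrac12(2+\nu)(1-\gamma\sigma)\,U''+\big(1-(2+\nu)\gamma\big)\,\sigma_\pm'\,U'=0,
\]
for both signs. If $U'\not\equiv0$, then $U'$ vanishes nowhere, and subtracting the two equations gives $\sigma_-'\equiv\sigma_+'$. Then the two marginals of $P$ are equal. This is impossible, since $P$ lives on one side of the diagonal and so $\iint P\,(\arctan Y-\arctan X)\ne0$. Thus $U$ is constant.

{\bf Step 3.} In the interior case, we claim that $U_-$ and $U_+$ are both constant. If $\gamma=0$, then \eqref{two} gives $U_-'=\tau e^{-\sigma_-}$ for a constant $\tau$, while $a_-$ is a multiple of $e^{\sigma_-}$. Since $\sigma_-$ is Lipschitz and $a_-U_-=-v_-'\to0$, we have $a_-(X)\,(U_-(X+1)-U_-(X))\to0$ as $X\to\infty$. This forces $\tau=0$. The same argument applies to $U_+$.

If $\gamma>0$, the $Y$-derivative of the first equation in \eqref{two} gives $\sigma_+'U_-''+\sigma_-'U_+''=0$. So $U_\mp''=\pm\tau\sigma_\mp'$ for a constant $\tau$. Each of $\sigma_\pm'$ has only one zero, so \eqref{two} reduces to
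\[
\pm\tau(1-\gamma\sigma)+(1-\gamma)U_\mp'-\gamma U_\pm'=0 .
\]
Differentiating the equation with the upper signs in $X$ gives $(1-2\gamma)\tau=0$. Since $\gamma<1/3$, we conclude that $\tau=0$, and then that $U_\pm'=0$.

{\bf Step 4.} We have shown that $v$ differs from a function of the asserted form by a pair of constants. This pair solves $\cJ_0\phi=0$, so the two constants are equal. They vanish because $v_+(+\infty)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:beta}}
{\bf Endpoint case.} The pair $\bw$ solves \eqref{coll} with $\Omega=0$ and $\alpha=1$. So by Lemma~\ref{lem:nondeg}, the equation with $\alpha=0$ has only the zero solution. By the Fredholm alternative and continuity, $1+K_\Omega$ is invertible for small $\Omega$.

We may replace $e^{i\Omega Y}$ by $e^{i\Omega(Y-\Xi_0)}$ in the definition of $B_\Omega$. This leaves $K_\Omega$ and $|\beta|$ unchanged. Formula \eqref{diff} and the statements after it remain valid with $\Xi=Y-X-\Xi_0$. We choose the constant $\Xi_0$ so that
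\begin{equation}\label{gauge}
\cA(\bw,e_+)=\iint J\,\Xi\,w_-=0 .
\end{equation}

By dominated convergence, $(\cJ_\Omega-\cJ_0)\bw/(i\Omega)$ tends in $\cY$ to the real pair $g$ with $\langle g,\phi\rangle=\cA(\bw,\phi)$ for real $\phi$. The solution of \eqref{coll} with $\alpha=1$ therefore satisfies
\[
v=\bw-(1+G\cJ_\Omega)^{-1}G(\cJ_\Omega-\cJ_0)\bw=\bw+i\Omega u+o(\Omega)\quad\text{in }\cX,
\]
where $u\in G\cY$ is real and $u''+\cJ_0u=-g$.

Since $\cA(\bw,\bw)=\cA(\bw,\one)=0$, identity \eqref{green} gives $u'(-\infty)=0$. So $u$ is bounded. Put $f=u_+(Y)-u_-(X)$. Testing the equation for $u$ with $e_+$ and using \eqref{gauge}, we get $\iint Jf=0$. Testing it with $u$ and using \eqref{pos}, we get
\[
\cA(\bw,u)=\int|u'|^2-\iint Jf^2\ge0 .
\]
Finally, \eqref{beta}, \eqref{green} and \eqref{diff} give
\[
\beta(\Omega)=\langle(\cJ_\Omega-\cJ_0)v,\bw\rangle
=\Omega^2\Big(\iint J\,\Xi^2\,w_-w_++\cA(\bw,u)\Big)+o(\Omega^2).
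\]
The double integral is strictly positive, so $\beta(\Omega)\ne0$ for small $\Omega>0$.

\medskip
{\bf Interior case.} From $J\psi_-=-2\partial_XP$ we get $\cA(\psi,\phi)=-2\iint P\phi_+$. Thus
\[
\cA(\psi,\one)=-2,\qquad\cA(\psi,\bw)=-1 .
\]
It suffices to show that, for small $\Omega>0$, every nonzero solution of \eqref{coll} has $\alpha\ne0$ and $v_+'(-\infty)\ne0$. Suppose this fails along a sequence $\Omega\to0$, and normalize the solutions by $\|B_\Omega v\|_2+|\alpha|=1$. Since $K_\Omega\to K_0$ and $K_0$ is compact, a subsequence converges in $\cX$ to a nonzero solution $v^0$ of \eqref{coll} with $\Omega=0$. By Lemma~\ref{lem:nondeg}, $v^0=t_1\bw+t_2\psi$.

The pair $\phi=\one-\bw+\psi$ vanishes at $-\infty$. So \eqref{green} and \eqref{diff} give $0=\cA(v^0,\phi)=t_1-t_2$, and hence $t_1=t_2\ne0$. It follows that
\[
\alpha\to t_1+t_2\ne0,\qquad\frac{v_+'(-\infty)}{i\Omega}\to\cA(v^0,\bw)=-t_2\ne0 ,
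\]
which is a contradiction.\qed

\section{Passing to the limit: proof of Theorem~\ref{thm:steep}}\label{sec:pass}
In view of Lemma~\ref{lem:exist}, it remains to find the eigenvalues. We work along the subsequence of Lemma~\ref{lem:shape}, and in this section we write $\lambda$ for $\lambda/c$. For $\re\lambda\ge1$, the inverse of $(\lambda-\partial_z)^2$ on $L^2(\R)$ is
\[
G_\lambda g(z)=\int r_\lambda(z'-z)\,g(z')\,dz',\qquad r_\lambda(s)=s_+e^{-\lambda s}.
\]
Define $Bv(b)=c^{-1}\sqrt{W''(\eta(b),\xi)}\,(v(y)-v(x))$, so that $\cL=c^2B^*B$, and let $K(\lambda)=BG_\lambda B^*$. If $\varphi+K(\lambda)\varphi=0$ with $\varphi\ne0$, then $v=-G_\lambda B^*\varphi\in H^2$ satisfies $Bv=\varphi$ and is an eigenfunction.

By Proposition~\ref{prop:beta} we can fix $\Omega_0>0$ such that $(1+K_\Omega)^{-1}$, $\beta$ and $1/\beta$ are bounded on $[\Omega_0,2\Omega_0]$. We look for eigenvalues of the form
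\begin{equation}\label{ansatz}
\lambda=\frac{\log(1/\eps)+2\pi ij+\zeta}{L},\qquad j\in\Z,\qquad\Omega:=\frac{2\pi j\eps}L\in[\Omega_0,2\Omega_0],
\end{equation}
with $\zeta$ in a fixed large disc. The estimates below are uniform in $j$ and $\zeta$.

{\bf Step 1.} Split $B$ into its near and far parts, $B_{\rm n}$ and $B_{\rm f}$. By \eqref{far} and \eqref{dom},
\[
\|B_{\rm f}\|_{L^2\to L^2}\le C\eps^{(M-3)/2},\qquad\|B_{\rm n}\|_{L^\infty\to L^2}\le C\eps^{-1/2}.
\]
Both $G_\lambda$ and its adjoint are uniformly bounded from $L^2$ to $L^2\cap L^\infty$. So the three blocks of $K(\lambda)$ that involve far bonds have norm $O(\eps^{(M-4)/2})$, which tends to zero.

{\bf Step 2.} Let $J_\eps(X,Y)=\eps^3W''/c^2$ on near bonds, and $J_\eps=0$ elsewhere. Then $J_\eps\to J$ almost everywhere. For two near bonds $(x,y)$ and $(x',y')$ we have $x'<y$ and $x<y'$. Also $e^{-\lambda L}/\eps=e^{-\zeta}$. So after the unitary change to the variables $(X,Y)$, the block $B_{\rm n}G_\lambda B_{\rm n}^*$ has the kernel $\sqrt{J_\eps(X,Y)J_\eps(X',Y')}$ times
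\begin{equation}\label{kernel}
r_{\eps\lambda}(X'-X)+r_{\eps\lambda}(Y'-Y)-e^{-\zeta}\big(L+\eps(Y'-X)\big)\,e^{-\eps\lambda(Y'-X)} .
\end{equation}
On near bonds, $t=\eps|Y'-X|/L$ lies in $[0,1]$. Bernoulli's inequality gives
\[
|e^{-\eps\lambda(Y'-X)}|\le C\eps^{-t}\le C(1+t/\eps)\le C(1+|Y'-X|).
\]
By \eqref{dom}, the kernel is therefore bounded by
\[
C(1+|X|+|Y|)^{1-M/2}(1+|X'|+|Y'|)^{1-M/2},
\]
which is square integrable since $M>4$.

We also have $\eps\lambda-i\Omega\to0$ and $L\to1$. Dominated convergence in \eqref{kernel}, together with Step 1, gives
\[
K(\lambda)=K_\Omega+e^{-\zeta}\langle\,\cdot\,,B_\Omega e_+\rangle B_\Omega e_-+T_\eps(\zeta),\qquad\|T_\eps(\zeta)\|\to0 ,
\]
with $T_\eps$ analytic in $\zeta$. Here all operators are extended by zero to $L^2(\R^2)\oplus L^2(\text{far bonds})$. This does not change the null space of $1+K(\lambda)$.

{\bf Step 3.} Let $\varphi(\zeta)=(1+K_\Omega+T_\eps(\zeta))^{-1}B_\Omega e_-$, which is nonzero. Then
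\[
(1+K(\lambda))\varphi=\big(1+e^{-\zeta}\langle\varphi,B_\Omega e_+\rangle\big)\,B_\Omega e_- .
\]
The scalar factor is analytic in $\zeta$ and equals $1+e^{-\zeta}\beta(\Omega)+o(1)$. By Rouch\'e's theorem, it has a zero within distance $1$ of the principal value of $\log(-\beta(\Omega))$.

So each $j$ in \eqref{ansatz} yields an eigenvalue. There are at least $1/(C\eps)$ such $j$. Since $\zeta$ is bounded, only boundedly many of them can yield the same $\lambda$.\qed

\section{Nonlinear instability: proofs of Theorems~\ref{thm:main}--\ref{thm:lattice}}\label{sec:proofs}
\subsection{From eigenvalues to escaping solutions}
Here the material and the wave are fixed, and constants may depend on both. For some $r>R$, the materials of Theorem~\ref{thm:main}, and those of \eqref{Wp} with $p\ge5$, satisfy
\begin{equation}\label{reg}
|\partial_\eta^jW(\eta,\xi)|\le C\xi^{1-j/2}\qquad\text{for }|\eta|\le r\sqrt\xi,\quad j=2,3,4 .
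\end{equation}
In the first case this holds because $k/m^2$ and $h$ are bounded.

\begin{proposition}\label{prop:nonlin}
For these materials, a ground state that has an eigenvalue with positive real part is nonlinearly unstable.
\end{proposition}
\begin{proof}
Write $u=q(z)+v(z,t)$ and $u_t=-cq'(z)+\dot v(z,t)$, where $z=x-ct$. The pair $Z=(v,\dot v)$ obeys
\[
Z_t=AZ+(0,\cN(v)),\qquad A=c\,\partial_z+\begin{pmatrix}0&1\\-\cL&0\end{pmatrix},
\]
where $\cN$ collects the nonlinear terms. Since $\cL$ is bounded, $A$ generates a group on $L^2\times L^2$ and has domain $H^1\times H^1$.

{\bf Step 1.} We show that the essential spectral radius of $e^A$ is at most $1$. As $|x|\to\infty$, we have $\eta(b)/\sqrt\xi\to0$ uniformly in $\xi$. By \eqref{reg} we can therefore write
\[
\cL=d_0+d_1-\cK+\cK_1 .
\]
Here $d_0\ge0$ is a constant, $d_1$ is a continuous function vanishing at infinity, and $\cK_1$ is compact. The operator $\cK$ is convolution with a bounded function of compact support, and $d_0-\cK\ge0$ is the linearization at rest.

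Return to the variable $x$, in which $d_1$ and $\cK_1$ travel with speed $c$. Let $\Pi,\Pi_0,\Pi_1,\Pi_2$ be the solution operators, from time $0$ to time $t$, of $v_{tt}+\cL v=0$ and of the equations with $\cL$ replaced by $d_0$, $d_0+d_1$ and $d_0-\cK$. Expand them in norm-convergent Duhamel series about $\Pi_0$, which is a matrix of scalars. Products of $\cK$ with a translate of $d_1$ are compact. So every term that contains $\cK_1$, or both $d_1$ and $\cK$, is compact. Thus $\Pi-\Pi_1-\Pi_2+\Pi_0$ is compact.

The norms of $\Pi_0$ and $\Pi_2$ grow at most linearly. The equation for $\Pi_1$ is an ordinary differential equation at each $x$. Given $\theta>0$, we have $|d_1(x-ct)|\le\theta$ outside a time interval of bounded length, and at such times $v_t^2+(d_0+\theta)v^2$ grows at a rate of at most $2\sqrt\theta$. So $\|\Pi_1\|\le e^{o(t)}$. Since $e^{tA}$ is $\Pi$ followed by a translation, the claim follows.

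{\bf Step 2.} By hypothesis, the spectral radius of $e^A$ is $e^\omega$ with $\omega>0$. By Step 1 it is attained at an eigenvalue of finite multiplicity. The eigenspace is invariant under the group, so it contains an eigenvector $Z_0$ of $A$, with eigenvalue $\lambda_0$ and $\re\lambda_0=\omega$. We may assume that $\re Z_0\ne0$. Also $\|e^{tA}\|\le Ce^{3\omega t/2}$ for $t\ge0$, on $L^2\times L^2$ and hence on the domain of $A$.

{\bf Step 3.} The integrand of $\cN$ consists of terms
\[
n(\eta,d)=W'(\eta+d,\xi)-W'(\eta,\xi)-W''(\eta,\xi)\,d,
\]
where $d$ is an increment of $v$, so that $|d|\le\sqrt\xi\,\|v\|_{H^1}$. For $|d|\le\rho\sqrt\xi$ with $\rho$ small, \eqref{reg} gives
\[
|n_d|\le C\rho,\qquad|n_{\eta d}|\le C\rho\,\xi^{-1/2},\qquad|n_{dd}|\le C\xi^{-1/2}.
\]
Since $\|\partial_z\eta\|_2\le2R$, the chain rule shows that $\cN$ has Lipschitz constant $C\rho$ on the ball of radius $\rho$ in $H^1$.

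The usual construction of unstable solutions now applies. For small $\theta>0$, the right side of
\[
Z(t)=\theta\re(e^{\lambda_0t}Z_0)+\int_{-\infty}^te^{(t-s)A}\big(0,\cN(v(s))\big)\,ds
\]
is a contraction on a ball of radius $C\theta$ for the norm $\sup_{t\le0}e^{-\omega t}\|Z(t)\|_{H^1\times H^1}$. Its fixed point gives a solution $u$ of \eqref{motion}, with $Z(0)=\theta\re Z_0+O(\theta^2)\ne0$.

Suppose that at $t=0$ this solution had zero energy distance from the translates of the wave. A minimizing sequence of shifts is bounded, since distant translates of $q'$ tend weakly to zero. So at $t=0$ the solution coincides with a translate. By \eqref{reg} and Gronwall's inequality in $L^2$, it coincides with that translated wave for all $t\le0$. Then $Z$ is constant in time, which contradicts $Z(-\infty)=0\ne Z(0)$.
\end{proof}

\subsection{Verification of steepness}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
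Let $g=V'/V''$ and $\eps=1/N=g(S)/S$. If $s_\infty=\infty$, then $g>0$ forces $\gamma=0$. If $s_\infty<\infty$, then $g$ has a limit at $s_\infty$, and this limit is zero because $(\log V')'=1/g$ and $V'\to\infty$. In both cases $\eps\to0$ as $S\uparrow s_\infty$.

After the change of units, and multiplication of $W$ by a constant, we have
\[
\eps^3W''=\eps^{-\nu}\,\tilde k(\xi)\,\frac{V''(s)}{V''(S)},\qquad s=S(1+\eps\sigma)=S+g(S)\sigma .
\]
Here $\tilde k$ is the multiple of $k/m^2$ with $\tilde k/|\xi-1|^\nu\to1$. By \eqref{xi}, $\eps^{-\nu}\tilde k\le C(1+|\sigma|)^\nu$. We have $(\log V'')'=(1-g')/g$, and $g(s)/g(S)\to1-\gamma\sigma$ for bounded $\sigma$. Integration gives $V''(s)/V''(S)\to\Phi''(\sigma)$, which proves (S2).

By (H3) we can choose $\vartheta>0$ so that $M:=(1+\gamma-\vartheta)/(\gamma+\vartheta)-\nu>4$. Choose $s_0$ with $|g'+\gamma|\le\vartheta$ on $[s_0,s_\infty)$. For $s_0\le s\le S$ we have $g(s)\le g(S)\,(1+(\gamma+\vartheta)|\sigma|)$, and integration gives
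\begin{equation}\label{potter}
V''(s)/V''(S)\le C(1+|\sigma|)^{-M-\nu}.
\end{equation}
The same bound holds for $0\le s\le s_0$, because there $V''(s)\le CV''(s_0)$ and $|\sigma|$ is comparable to $1/\eps$. This proves (S1).

So every sequence $S_n\uparrow s_\infty$ gives a steep sequence, and Theorem~\ref{thm:steep} applies. If no $S_0$ and $C$ worked, we could choose such a sequence with existence or (i) failing at $S_n$ for $C=n$. This would contradict Theorem~\ref{thm:steep}. Part (ii) follows from Proposition~\ref{prop:nonlin}.

Finally, in the original units $c^2$ is comparable to $\eps^{3+\nu}V''(S)$. By \eqref{potter} with $s=s_0$, this is at least $\eps^{3-M}/C$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $\eps=1/p$ and $S=R/\sqrt\delta$, and rescale so that $\delta=R=1$. In the definition of steepness we take $m=1$ and $\gamma=\nu=0$, so that $\eta=1+\sigma/p$. After multiplication of $W$ by a constant,
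\[
\eps^3W''=\eta^{p-1}\xi^{-2}+\kappa S^{1-p}\xi^{p-3}.
\]
Since $\eta^2\le\xi\le1$, the first term is at most $\eta^{p-5}\le e^{\sigma/2}$ for $p\ge10$, and it tends to $e^\sigma$ for bounded $\sigma$. The second term is at most $2^{1-p}$, while $|\sigma|\le p$. So every sequence with $p\to\infty$ and $S>2\kappa$ is steep, and we conclude as before.
\end{proof}

\subsection{Lattices}
\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
As before, it suffices to treat a steep sequence, now with $\Delta/\eps\to0$. Let $[\xi]$ be the point of $\Delta\Z$ nearest to $\xi$. A sum over bond lengths is then an integral over $\{\xi:[\xi]\in I\}$, with the integrand evaluated at the bond $(x,x+[\xi])$.

Lemma~\ref{lem:loc} and the estimates \eqref{S}, \eqref{far} and \eqref{dom} hold bond by bond. In the variables $(X,Y)$, rounding moves $Y$ and the boundary of the domain by at most $\Delta/\eps\to0$. Every integrand in Sections~\ref{sec:shape} and \ref{sec:pass} therefore keeps its majorant, up to a constant, and its almost everywhere limit. The limit problem of Section~\ref{sec:limit} is unchanged. This gives existence and (i).

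For (ii), consider the linearized flow on $\ell^2\times\ell^2$ over the time $\Delta/c$, followed by a shift back by one site. This map is a compact perturbation of the corresponding map for the lattice at rest, which has spectral radius $1$. A mode $e^{\lambda t}v(x-ct)$ from (i), restricted to $x\in\Delta\Z$, is a nonzero solution in $\ell^2$. So the spectral radius is $e^{\omega\Delta/c}$ with $\omega>0$, and it is attained at an eigenvalue.

The corresponding solution is $O(e^{\omega t})$ for $t\le0$, and the linearized flow from time $s$ to time $t\ge s$ has norm at most $Ce^{3\omega(t-s)/2}$. The nonlinear terms have Lipschitz constant $C\rho$ on small balls of radius $\rho$ in $\ell^2$. Step 3 in the proof of Proposition~\ref{prop:nonlin} now applies, with this solution and this flow in place of $e^{\lambda_0t}Z_0$ and $e^{(t-s)A}$.
\end{proof}

\section{Discussion}
In the endpoint case the instability comes from the integral $\iint J\,\Xi^2w_-w_+$, which measures the spread of the bond lengths that take part in a collision. It vanishes when there is only one length, in agreement with the stability theorems of \cite{MP,HM2}. By Theorem~\ref{thm:main}, spreading the Toda or Lennard-Jones interaction uniformly over any interval of lengths, however short, makes the fastest ground states unstable.

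Our results do not decide the stability of waves in Silling's own model, which is \eqref{Wp} with $p=2$ and $\kappa=1$. The simulations in \cite{S16} suggest that those waves are stable. Theorem~\ref{thm:power} and Remark~\ref{rem:energy} show that a proof must use more than convexity, the variational characterization and the monotonicity of the energy, since all three persist for large $p$.

The thresholds $S_0$ and $p_0$ come from a compactness argument, and we have no estimate for them. We also do not know the long-time fate of a solution that leaves an unstable wave.

\begin{thebibliography}{99}
\bibitem{BoL} S.~G. Bobkov and M.~Ledoux. Weighted Poincar\'e-type inequalities for Cauchy and other convex measures. \emph{Ann. Probab.} 37 (2009).
\bibitem{B} C.~Borell. Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6 (1975).
\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976).
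\bibitem{FV} A.-M. Filip and S.~Venakides. Existence and modulation of traveling waves in particle chains. \emph{Comm. Pure Appl. Math.} 52 (1999).
\bibitem{FM} G.~Friesecke and K.~Matthies. Atomic-scale localization of high-energy solitary waves on lattices. \emph{Physica D} 171 (2002).
\bibitem{FP} G.~Friesecke and R.~L. Pego. Solitary waves on Fermi-Pasta-Ulam lattices I--IV. \emph{Nonlinearity} 12 (1999), 15 (2002), 17 (2004).
\bibitem{FW} G.~Friesecke and J.~A.~D. Wattis. Existence theorem for solitary waves on lattices. \emph{Comm. Math. Phys.} 161 (1994).
\bibitem{H} M.~Herrmann. Unimodal wavetrains and solitons in convex Fermi-Pasta-Ulam chains. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 140 (2010).
\bibitem{HK} M.~Herrmann and K.~Kleine. Korteweg-de Vries waves in peridynamical media. arXiv:2305.13294.
\bibitem{HM1} M.~Herrmann and K.~Matthies. Solitary waves in atomic chains and peridynamical media. \emph{Math. Eng.} 1 (2019). arXiv:1810.01476.
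\bibitem{HM2} M.~Herrmann and K.~Matthies. Stability of high-energy solitary waves in Fermi-Pasta-Ulam-Tsingou chains. \emph{Trans. Amer. Math. Soc.} 372 (2019). arXiv:1709.00948.
\bibitem{MP} T.~Mizumachi and R.~L. Pego. Asymptotic stability of Toda lattice solitons. \emph{Nonlinearity} 21 (2008).
\bibitem{N} V.~H. Nguyen. Dimensional variance inequalities of Brascamp-Lieb type and a local approach to dimensional Pr\'ekopa's theorem. \emph{J. Funct. Anal.} 266 (2014). arXiv:1302.4589.
\bibitem{PV} R.~L. Pego and T.-S. Van. Existence of solitary waves in one dimensional peridynamics. arXiv:1802.00516.
\bibitem{S00} S.~A. Silling. Reformulation of elasticity theory for discontinuities and long-range forces. \emph{J. Mech. Phys. Solids} 48 (2000).
\bibitem{S16} S.~A. Silling. Solitary waves in a peridynamic elastic solid. \emph{J. Mech. Phys. Solids} 96 (2016).
\bibitem{XCKV} H.~Xu, J.~Cuevas-Maraver, P.~G. Kevrekidis and A.~Vainchtein. An energy-based stability criterion for solitary travelling waves in Hamiltonian lattices. \emph{Philos. Trans. Roy. Soc. A} 376 (2018). arXiv:1711.03330.
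\end{thebibliography}
\end{document}
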